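\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SINR}{\mathsf{SINR}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Spectrum Sharing between Many Wireless Networks under Aggregate Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $K$ wireless networks that share a band, each choosing a random access probability to maximize its own throughput. For two networks, with all but the strongest interferer ignored, Grokop and Tse showed that the Nash equilibrium is unique and that both networks hold back only if the pathloss exponent $\alpha$ exceeds four. We solve the game for every $K$ and every $\alpha>2$ using the exact $\SINR$, with noise, fading and dissimilar networks. For all the usual fading laws the equilibrium is unique, even among correlated equilibria, and greedy adaptation finds it. The threshold four becomes $2K$, or more generally twice the Perron eigenvalue of a coupling matrix. This threshold holds for every fading law of finite mean. At or below it, when all networks are equally coupled, the price of anarchy grows like the $(\alpha/2-1)$th power of the density of the $\lceil\alpha/2\rceil$th densest network. Uniqueness does not extend to every fading law: under equal coupling it holds generically for $\alpha\le4$ and can fail for each $\alpha>4$.
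\end{abstract}

\section{Introduction}
A link that uses unlicensed spectrum and looks only after itself has little reason to stay silent, and the resulting equilibrium can be very poor. For Poisson networks running ALOHA this is worked out by Hanawal, Altman and Baccelli \cite{hab}, who use prices to restore efficiency. Grokop and Tse \cite{gt} observed that the outcome can change when the players are whole networks, since a network suffers from its own interference. They let two networks each choose an access probability and proved that there is a unique Nash equilibrium (N.E.). For $\alpha<4$ the sparser network schedules all of its links, and the price of anarchy grows without bound with the densities. For $\alpha>4$ two dense networks both hold back, and the price of anarchy stays bounded.

Their theorems concern two networks with no noise or fading, and they replace the interference by its largest term. For the true interference, and for the convergence of greedy adaptation, the evidence in \cite{gt} is simulation. We know of no later work that lifts these restrictions.

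In this work we lift all of them. We first show that the N.E. is unique for any number of networks, under one shape condition on the power of the desired signal. The condition holds for unfaded, Rayleigh, Rician, Nakagami and lognormal channels. We then drop the condition. The threshold $\alpha=2K$ persists, and we locate all equilibria to first order in the densities, which gives the exact order of the price of anarchy. Uniqueness, however, can fail. Finally we show that randomized power control below a peak level leaves the equilibrium unchanged, and that the greedy algorithm of \cite{gt} converges.

The payoffs have the form of a Cournot oligopoly without costs, and our game-theoretic tools are borrowed. We use iterated dominance as in Milgrom and Roberts \cite{mr}, Amir's monotonicity argument for log-convex demand \cite{amir}, the Cournot potential of Monderer and Shapley \cite{ms}, and contraction on a logarithmic scale as in the power control work of Sung and Leung \cite{sl}. What these tools need, and what we supply, is control of the mean rate of a link as a function of the density of interferers. Aggregate interference has a one-sided stable law, whose density is in general not elementary. Moreover, by a theorem of Simon \cite{simon}, its logarithm fails to have a log-concave density exactly when $\alpha<4$. We get around this with Kanter's representation of the stable law \cite{kanter}.

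Section 2 sets up the model and Section 3 states the equilibrium results. Section 4 treats power control and Section 5 the greedy algorithm. Section 6 concludes. The proofs are in Section 7, and the lemmas they use are in the Appendix.

\section{Problem Setup}
There are $K\ge2$ networks. The transmitters of network $j$ form a Poisson process of density $\lambda_j>0$ in the plane, and each is scheduled independently with probability $p_j$. A typical receiver of network $i$ sees its own signal at a random power $H_i>0$, which accounts for transmit power, link length and fading. It also sees noise of constant power $\sigma_i\ge0$. From a scheduled transmitter of network $j$ at distance $r$ it receives power $Gr^{-\alpha}$, where $G$ is a fresh copy of a random variable $G_{ij}$. All of these ingredients are independent, and interference is treated as noise. Throughout,
\[
\alpha>2,\qquad a=\alpha/2,\qquad \delta=1/a,\qquad \E H_i<\infty,\qquad 0<\E G_{ij}^{\delta}<\infty .
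\]
Define
\[
N_j=\pi\lambda_j\E G_{jj}^\delta,\qquad \Lambda_j=p_jN_j,\qquad c_{ij}=\frac{\E G_{ij}^\delta}{\E G_{jj}^\delta}.
\]
For unfaded links of range $d$ we have $H_i=1$ and $G_{ij}=d^\alpha$. Then $N_j=\pi\lambda_jd^2$ is the number of nodes per transmission disc, and $\Lambda_j$ the transmit density, of \cite{gt}.

We call $C=(c_{ij})$ the {\it coupling matrix} and write $\rho$ for its Perron eigenvalue. The coupling is {\it uniform} if all $c_{ij}=1$, in which case $\rho=K$. This happens whenever the law of $G_{ij}$ depends only on the transmitting network, even if the networks use different powers and ranges. The {\it load} on network $i$ is
\[
S_i=\Lambda_i+T_i,\qquad T_i=\sum_{j\ne i}c_{ij}\Lambda_j .
\]

By the Laplace functional of the Poisson process (see for instance \cite{bbm}), the total interference $I_i$ satisfies $\E e^{-zI_i}=\exp(-\Gamma(1-\delta)S_iz^\delta)$. Hence at load $S$ the $\SINR$ is distributed as
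\begin{equation}\label{eq:sinr}
\SINR_i(S)=\frac{H_i}{\sigma_i+S^aZ},\qquad \E e^{-zZ}=e^{-\Gamma(1-\delta)z^\delta},
\end{equation}
with $Z$ independent of $H_i$. Each network follows one of the two rate models of \cite{gt}, not necessarily the same one. The mean rate of a scheduled link is
\[
\phi_i(S)=\begin{cases}
\max_{\beta>0}\ \log(1+\beta)\,\Prob(\SINR_i(S)>\beta)&\text{(fixed-rate)},\\[2pt]
\E\log(1+\SINR_i(S))&\text{(variable-rate)}.
\end{cases}
\]
Its {\it elasticity} is $\eps_i(S)=-S\phi_i'(S)/\phi_i(S)$. Here $\phi_i'$ is the right derivative, which exists by Lemma \ref{lem:general}.

\begin{definition} (Random Access Game)
Network $i$ chooses $\Lambda_i\in[0,N_i]$ and receives $U_i=\Lambda_i\phi_i(S_i)$, with $U_i=0$ if $\Lambda_i=0$.
\end{definition}

Up to a constant factor, $U_i$ is the throughput per unit area of network $i$. We say that the network is {\it saturated} if $\Lambda_i=N_i$, that is, if it schedules all of its links. The Dominant Interferer model of \cite{gt} corresponds to replacing $Z$ by $W^{-a}$, with $W$ a standard exponential variable. All our results hold for that model too (see the end of the Appendix).

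We will treat several solution concepts at once. Let $D=D_1\times\dots\times D_K$ be a product of nonempty compact sets $D_i\subset[0,N_i]$. A strategy of network $i$ is {\it dominated on $D$} if some one strategy in $[0,N_i]$ does strictly better against every choice of the rivals from their sets $D_j$. Call $D$ {\it undominated} if no element of any $D_i$ is dominated on $D$, and call a profile {\it surviving} if it lies in an undominated $D$.

Every pure N.E. is surviving. By Lemma \ref{lem:survive}, so is every profile in the support of a mixed or correlated equilibrium, every profile left by iterated deletion of strictly dominated strategies, and every limit point of best-response dynamics.

\section{Random Access protocol}
\subsection{Regular fading}
Call $H$ {\it regular} if $t\mapsto\Prob(H>e^t)$ is log-concave. This is the increasing generalized failure rate condition of \cite{lar}. It holds when $H$ is constant, and when $H$ or $\log H$ has a log-concave density, which covers Rayleigh, Rician, Nakagami and lognormal fading. It is preserved by independent products \cite{bmp}, so fading and shadowing may be combined. No shape condition is placed on the $G_{ij}$.

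\begin{theorem}\label{thm:unique} (Random Access N.E.)
Suppose every $H_i$ is regular. Then there is exactly one surviving profile $\Lambda^*$. It is a N.E., and it is the unique positive solution of
\begin{equation}\label{eq:ne}
\Lambda_i=\min\left(N_i,\frac{S_i}{\eps_i(S_i)}\right),\qquad i=1,\dots,K.
\end{equation}
If $\alpha\le2\rho$, at least one network is saturated. If $\alpha>2\rho$, there is a vector $\Lambda^\circ$, independent of the densities, such that no network is saturated if and only if $N_i>\Lambda_i^\circ$ for all $i$. In that case $\Lambda^*=\Lambda^\circ$.
\end{theorem}

Each $\eps_i$ rises continuously and strictly from $0$ to $a$ (Lemma \ref{lem:regular}). Under uniform coupling all the loads are equal, so (\ref{eq:ne}) reduces to one monotone equation for the common load $S$:
\[
\sum_{i=1}^K\min\left(\frac{N_i}{S},\frac1{\eps_i(S)}\right)=1 .
\]
If the networks also have the same $\phi$, then the sparse ones are saturated and the rest share a common transmit density. For $\alpha>2K$ we get $\Lambda_i^\circ=\eps^{-1}(K)/K$.

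As an example take the fixed-rate model of \cite{gt}, where $\phi(S)=\max_\beta\log(1+\beta)e^{-S\beta^\delta}$. There $\eps=S\beta^\delta$ at the maximizing $\beta$, and $L=\Lambda_i^\circ$ solves
\[
\frac{\alpha}{2K}=(1+L^{\alpha/2})\log(1+L^{-\alpha/2}).
\]
For $K=2$ this is the equilibrium found in \cite{gt}.

Three uniformly coupled networks need $\alpha>6$ before all of them hold back. Isolation between networks lowers the threshold, since $c_{ij}=c$ for $i\ne j$ gives $\rho=1+(K-1)c$. For instance, if $\alpha=3$ and two networks are separated by an extra loss of 10 dB, then $2\rho\approx2.43$, and both hold back once they are dense enough.

\subsection{Arbitrary fading and the price of anarchy}
We now drop regularity. Inequalities between vectors are meant coordinatewise. Let $x$ be the largest vector satisfying
\begin{equation}\label{eq:x}
0\le x\le N,\qquad ax\le Cx .
\end{equation}
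It exists because the solutions form a compact set that is closed under coordinatewise maxima. It scales linearly with $N$, and it does not involve the $H_i$, the noise or the rate models.

Write $U_e=\sum_iU_i$ for the total throughput at a given profile, and $U_c$ for its maximum over all profiles. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants that do not depend on $N$ or on the profile.

\begin{theorem}\label{thm:poa} (Threshold and Price of Anarchy)
For every $\eta>0$ there is a constant $A$, independent of $N$, such that every surviving profile satisfies
\begin{equation}\label{eq:sandwich}
x_i\le\Lambda_i\le(1+\eta)x_i+A\qquad\text{for all }i.
\end{equation}
If $\alpha>2\rho$ then $x=0$. If $\alpha\le2\rho$ then $x_i=N_i$ for some $i$. Whenever $\max_iN_i\ge1$, every surviving profile has
\[
\frac{U_c}{U_e}\asymp\Big(1+\max_ix_i\Big)^{\alpha/2-1}.
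\]
In particular, the price of anarchy is bounded over all such $N$ if and only if $\alpha>2\rho$.
\end{theorem}

Under uniform coupling the vector $x$ is explicit.

\begin{corollary}\label{cor:uniform} (Uniform Coupling)
Let the coupling be uniform, $\alpha\le2K$, $N_1\ge\dots\ge N_K$ and $m=\lceil\alpha/2\rceil$. Then
\[
x_i=\min(N_i,w),\qquad w=\min_{0\le k<m}\frac{N_{k+1}+\dots+N_K}{a-k}.
\]
In every surviving profile networks $m,\dots,K$ are saturated, and if $N_1\ge1$,
\[
U_c/U_e\asymp(1+N_m)^{\alpha/2-1}.
\]
If the networks have the same $\phi$, then $U_e\sim\kappa(aw)^{1-a}$ as $w\to\infty$, where $\kappa=\lim_{S\to\infty}S^a\phi(S)$.
\end{corollary}

Thus fewer than $\alpha/2$ dense networks keep the price of anarchy bounded, and $\alpha/2$ or more do not. For $K=2$ and $\alpha<4$ we get $x=(\min(N_1,\frac{2}{\alpha-2}N_2),N_2)$. This is the limiting equilibrium of \cite{gt}, which therefore holds for the true interference and for every fading law of finite mean.

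The assumption $\E H_i<\infty$ cannot simply be removed. Suppose each receiver is uniform in a disc around its transmitter, with no fading or power control. Then $\Prob(H>\tau^ay)\ge\Prob(H>y)/\tau$ for $\tau\ge1$, so $S\phi(S)$ is nondecreasing. Hence $U_i=(\Lambda_i/S_i)\,S_i\phi(S_i)$ is strictly increasing in $\Lambda_i$ when $T_i>0$, and all networks saturate whatever the value of $\alpha$.

\subsection{The limits of uniqueness}
Since the threshold holds without regularity, one may ask whether uniqueness does too. The answer changes at $\alpha=4$, for every $K$.

\begin{theorem}\label{thm:irregular} (N.E. without Regularity)
\begin{enumerate}
\item[(a)] A mixed N.E. always exists. A pure N.E. exists if every fixed-rate network has $\sigma_i=0$. One also exists if the coupling is uniform and the networks have the same $\phi$.
\item[(b)] Let $\alpha\le4$, let the coupling be uniform, and fix the largest density $N_1$. Unless $N_2+\dots+N_K$ belongs to a certain countable set, there is exactly one surviving profile, and it is a N.E.
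\item[(c)] Let $\alpha>4$, with uniform coupling, no noise and either rate model. For each $R>1$ there is a two-valued law for the $H_i$ with the following property. Whenever $N_1,N_2$ are large enough and $N_3,\dots,N_K\le1$, there are two pure N.E. whose total throughputs differ by a factor greater than $R$.
\end{enumerate}
\end{theorem}

\subsection{Explanation of Behavior}
If network $i$ raises its transmit density by one percent, it schedules one percent more links. Each of its links loses $\eps_i\Lambda_i/S_i$ percent of its rate. So the network keeps expanding until its share $\Lambda_i/S_i$ of the load reaches $1/\eps_i$, or until it runs out of links.

Interference scales like $S^{\alpha/2}$. The rate is at most linear in the $\SINR$, and is nearly linear under heavy load. Hence the elasticity stays below $\alpha/2$ and approaches that value as the load grows. An unsaturated network therefore holds a share greater than $2/\alpha$. Under uniform coupling the shares sum to one, so fewer than $\alpha/2$ networks can be unsaturated.

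Regularity makes the elasticity monotone, so that the shares balance at only one load. Without it, the networks can settle either at a light load suited to ordinary links or at a heavy load suited to rare, very strong ones.

\section{Variable Transmit Power}
A network could also reduce its interference by lowering power. Let each scheduled transmitter multiply its peak power by $y^a$, where $y\in(0,1]$ is drawn independently from a law that the network chooses. In the fixed-rate model the target $\beta$ may depend on $y$.

A strategy is now a measure $\mu_i$ on $(0,1]$ of mass at most $N_i$, giving the transmit density at each level. The loads are as before, with $\int y\,d\mu_j$ in place of $\Lambda_j$. A link at level $y$ has $\SINR$ equal to $y^a\SINR_i(S_i)$, and the payoff is the integral of the resulting mean rate against $\mu_i$.

\begin{theorem}\label{thm:power} (Power Control)
If every $H_i$ is regular, the enlarged game has exactly one pure N.E. In it all scheduled links use peak power, and the transmit densities are $\Lambda^*$.
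\end{theorem}

On-off power control also arises as an equilibrium in the work of Zhang and Haenggi \cite{zh}, where the players are individual links.

\section{Greedy Adaptation}
Consider the algorithm simulated in \cite{gt}, with throughputs measured exactly. The networks take turns in any order, each infinitely often. At its turn, network $i$ compares its payoffs at the access probabilities $\min(p_i+\Delta,1)$ and $\max(p_i-\Delta,0)$. It moves to the better of the two, breaking ties arbitrarily.

\begin{theorem}\label{thm:greedy} (Convergence)
Suppose every $H_i$ is regular. For each $\eta>0$ there is a $\Delta_0>0$ such that, for $0<\Delta<\Delta_0$, every limit point of every run lies within $\eta$ of $\Lambda^*$.
\end{theorem}

\section{Conclusion}
The threshold of Grokop and Tse does not come from their approximation of the interference. It holds with aggregate interference, noise and any fading of finite mean. It does depend on the number of competitors, since the four in $\alpha>4$ is $2K$ with $K=2$.

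Two questions remain open. Outside the cases of Theorems \ref{thm:unique} and \ref{thm:irregular}, that is, for dissimilar networks combining fixed rates, noise and irregular fading, we have shown only that a mixed N.E. exists. Theorem \ref{thm:poa} still applies to it. Also, our results are confined to random access, and we do not know the threshold for the carrier sensing protocol simulated in \cite{gt}.

\section{Proofs}
The payoffs are continuous by Lemma \ref{lem:general}. For $\Lambda_i>0$ the right derivative of $\log U_i$ with respect to $\log\Lambda_i$ is
\begin{equation}\label{eq:der}
1-\frac{\Lambda_i}{S_i}\,\eps_i(S_i).
\end{equation}
We write $b=a/(a-1)$.

\subsection{Theorem \ref{thm:unique}}
{\it Best responses.} Fix a network and drop its index. By Lemma \ref{lem:regular}, for fixed $T\ge0$ the expression (\ref{eq:der}) decreases continuously and strictly from $1$ to $1-a<0$ as $\Lambda$ runs over $(0,\infty)$. Let $r(T)>0$ be its zero, which is continuous in $T$. The payoff rises strictly up to $r(T)$ and falls strictly afterwards. So the best response is $B(T)=\min(N,r(T))$, and the N.E. are exactly the positive solutions of (\ref{eq:ne}). A N.E. $\Lambda^*$ exists by Brouwer's theorem.

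We claim that for $0<T<T'$,
\begin{equation}\label{eq:contract}
(T/T')^\delta\le r(T')/r(T)<T'/T .
\end{equation}
Put $r=r(T)$, $S=T+r$ and $\eps=\eps(S)$, and use primes for the same quantities at $T'$. Then
\[
r=\frac S\eps=\frac T{\eps-1},\qquad T=S\Big(1-\frac1\eps\Big).
\]
Since $S(1-1/\eps(S))$ is strictly increasing where it is positive, $S'>S$ and so $\eps'>\eps$. The formula $r=T/(\eps-1)$ now gives the upper bound.

For the lower bound, $\eps(S)/S^b$ is nonincreasing by Lemma \ref{lem:general}(i), so $r'/r\ge(S'/S)^{1-b}$. If $r'<r$, then
\[
\frac{S'}S\le1+\frac{T'-T}S\le1+(1-\delta)\Big(\frac{T'}T-1\Big),
\]
because $T/S=1-1/\eps<1-\delta$. As $(b-1)(1-\delta)=\delta$, we obtain
\[
\log(r'/r)\ge-\delta\,(T'/T-1),
\]
and this is trivially true if $r'\ge r$. Apply it to $n$ geometric steps from $T$ to $T'$ and add. The result is $\log(r'/r)\ge-\delta n((T'/T)^{1/n}-1)$, and letting $n\to\infty$ proves (\ref{eq:contract}). Consequently
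\begin{equation}\label{eq:lip}
|\log B(T')-\log B(T)|<|\log T'-\log T|\qquad(T,T'>0,\ T\ne T').
\end{equation}

{\it Boxes.} Let $Q=Q_1\times\dots\times Q_K$ be a product of compact intervals in the strategy space. The best responses of network $i$ to profiles in $Q$ form a compact interval $B_i(Q)=[B_i^-,B_i^+]$ with $B_i^->0$. We claim that
\begin{equation}\label{eq:box}
Q_i\subset B_i(Q)\ \text{ for all }i\quad\Longrightarrow\quad Q=\{\Lambda^*\}.
\end{equation}
Indeed, all points of such a $Q$ are positive. Let $\theta$ be the largest value of $|\log(\Lambda_i/\Lambda_i^*)|$ over all $i$ and all $\Lambda_i\in Q_i$. It is attained at some $\Lambda_i=B_i(T_i)$, where $T_i$ comes from a profile in $Q$. Since $T_i$ is a positive combination of coordinates, $|\log(T_i/T_i^*)|\le\theta$. If $\theta>0$, then $T_i\ne T_i^*$ and (\ref{eq:lip}) gives $\theta<\theta$. So $\theta=0$.

{\it Uniqueness.} Let $D$ be undominated and let $Q$ be the smallest box containing it. By unimodality of the payoffs, any strategy above $B_i^+$ is dominated on $D$ by $B_i^+$, and any strategy below $B_i^-$ is dominated by $B_i^-$. Thus $Q_i\subset B_i(Q)$, and $D=\{\Lambda^*\}$ by (\ref{eq:box}).

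{\it The threshold.} We use Theorem \ref{thm:poa}, whose proof does not depend on the present one. It gives a saturated network when $\alpha\le2\rho$. When $\alpha>2\rho$ it bounds $\Lambda^*$ independently of $N$. So for large $N$ the equilibrium solves the system $\Lambda_i=r_i(T_i)$, $i=1,\dots,K$, in which $N$ does not appear. Any solution of this system is a N.E. for every $N$ above it, so the solution is unique. Call it $\Lambda^\circ$. An equilibrium with no saturated network solves the system, and the remaining claims follow. \qed

\subsection{Theorem \ref{thm:poa}}
{\it The vector $x$.} If $x\ne0$, then $Cx\ge ax$ forces $\rho\ge a$, as one sees by pairing with the left Perron vector. Conversely, if $\rho\ge a$, a small multiple of the right Perron vector satisfies (\ref{eq:x}), so $x$ is positive. In that case $x_i=N_i$ for some $i$, or else $x$ could be scaled up.

Let $J=\{i:x_i<N_i\}$. For $i\in J$ we have $ax_i=(Cx)_i$, or else $x_i$ could be increased. Write $C_J$ for the principal submatrix on $J$, and $C_{JJ^c}$ for the block with rows in $J$ and columns outside it. Then
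\begin{equation}\label{eq:xJ}
(aI-C_J)x_J=C_{JJ^c}N_{J^c}.
\end{equation}
If $J$ is nonempty, the Perron eigenvalue of $C_J$ is less than $a$. For $J=\{1,\dots,K\}$ this was just shown. For other $J$ the right side of (\ref{eq:xJ}) is positive, and we pair it with the left Perron vector of $C_J$.

Now let $D$ be undominated, and put $\ell_i=\min D_i$ and $h_i=\max D_i$.

{\it Lower bound.} By Lemma \ref{lem:general}(iii) there is an $s_0>0$ such that every $\eps_i$ is less than one on $(0,as_0]$. For $0<\Lambda_i<s_0$ the derivative (\ref{eq:der}) is then positive. This is clear if $S_i\le as_0$, and otherwise it follows from $\eps_i<a$. Hence
\begin{equation}\label{eq:s0}
\ell_i\ge\min(N_i,s_0)>0 .
\end{equation}
By Lemma \ref{lem:general}(ii) there is an $a_1<a$, depending on $N$, that bounds every $\eps_i$ at all feasible loads. Suppose $\ell_i<N_i$ and $a_1\ell_i<(C\ell)_i$. Then (\ref{eq:der}) is positive on an interval to the right of $\ell_i$, against all rival strategies in $D$, and $\ell_i$ is dominated. Therefore
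\[
\ell_i<N_i\quad\Longrightarrow\quad a_1\ell_i\ge(C\ell)_i .
\]
If $\ell\ge x$ fails, then $x$ is positive and $t=\min_j\ell_j/x_j$ lies in $(0,1)$. At a minimizing index $i$ we have $\ell_i<N_i$, so
\[
a_1\ell_i\ge(C\ell)_i\ge t(Cx)_i\ge tax_i=a\ell_i .
\]
This is impossible. Thus $\ell\ge x$.

{\it Upper bound.} Consider the finitely many nonempty index sets $J'$ for which $C_{J'}$ has Perron eigenvalue below $a$. For these, $(aI-C_{J'})^{-1}=\sum_na^{-n-1}C_{J'}^n$ has positive entries. By continuity we can choose $a_2\in(1,a)$, above all these eigenvalues, such that
\[
0\le(a_2I-C_{J'})^{-1}\le(1+\eta)(aI-C_{J'})^{-1}
\]
entrywise for every such $J'$. By Lemma \ref{lem:general}(iii) there is an $s_2$ such that every $\eps_i$ is at least $a_2$ on $[s_2,\infty)$. Neither choice depends on $N$.

Suppose $h_i>s_2$ and $a_2h_i>(Ch)_i$. Then (\ref{eq:der}) is negative on an interval to the left of $h_i$, against all rival strategies in $D$, and $h_i$ is dominated. So $a_2h\le Ch+a_2s_2\mathbf 1$. Since $h\le N$, this gives
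\[
(a_2I-C_J)h_J\le C_{JJ^c}N_{J^c}+a_2s_2\mathbf 1 .
\]
Multiplying by the inverse and using (\ref{eq:xJ}), we get $h_J\le(1+\eta)x_J+A\mathbf 1$ with $A$ independent of $N$. Outside $J$ we have $h_i\le N_i=x_i$. This proves (\ref{eq:sandwich}).

{\it Throughput.} Let $\max_iN_i\ge1$. By (\ref{eq:sandwich}) and (\ref{eq:s0}), $\max_i\Lambda_i\asymp1+\max_ix_i$. Every load is of the same order, since $C$ has positive entries. By Lemma \ref{lem:general}(ii), $\phi_i(S)\asymp S^{-a}$ when $S$ is bounded away from zero. Hence $U_e\asymp(1+\max_ix_i)^{1-a}$.

Finally $U_c\asymp1$. It is at most $\sum_i\sup_SS\phi_i(S)$, which is finite. It is at least $\min_i\phi_i(1)$, as the densest network can transmit alone at density one. \qed

\subsection{Corollary \ref{cor:uniform}}
Put
\[
f(v)=\sum_i\min(N_i,v)=\min_{0\le k\le K}\big(kv+N_{k+1}+\dots+N_K\big).
\]
For $v\ge0$ we have $f(v)\ge av$ if and only if $v\le w$, because the terms with $k\ge m$ impose no constraint. Hence $(\min(N_i,w))_i$ satisfies (\ref{eq:x}). Conversely, with $v=\sum_ix_i/a$ we have $x_i\le\min(N_i,v)$. So $av\le f(v)$ and $v\le w$. This gives the formula for $x$, and also $\sum_ix_i=aw$.

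Each fraction in the definition of $w$ is at least $(m-k)N_m/(a-k)\ge N_m$. The one with $k=m-1$ is at most $KN_m/(a-m+1)$. So $x_i=N_i$ for $i\ge m$, and $\max_ix_i\asymp N_m$. Theorem \ref{thm:poa} now gives the claims on saturation and on $U_c/U_e$. With a common $\phi$ we have $U_e=S\phi(S)$, and $S\sim aw$ by (\ref{eq:sandwich}). \qed

\subsection{Theorem \ref{thm:irregular}}
(a) A game with compact strategy intervals and continuous payoffs has a mixed N.E. \cite{glick}.

If every fixed-rate network has $\sigma_i=0$, then each $\log\phi_i$ is convex by Lemma \ref{lem:general}(iv). So for $\Lambda>\Lambda'>0$ the ratio of the payoff at $\Lambda$ to the payoff at $\Lambda'$ is nondecreasing in $T_i$. It follows, as in \cite{amir}, that the largest best response is nondecreasing in $T_i$. By Tarski's fixed point theorem, every box that the largest best responses map into itself contains a pure N.E. The whole strategy space is such a box.

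With uniform coupling and a common $\phi$, a maximizer of the continuous function $\phi(S)\prod_i\Lambda_i$ has positive coordinates, and each of them is a best response \cite{ms}.

(b) Here $m=2$, so in an undominated $D$ we have $D_j=\{N_j\}$ for $j\ge2$, by Corollary \ref{cor:uniform}. Hence $D_1$ consists of best responses to $T=N_2+\dots+N_K$. These correspond to the maximizers of $(S-T)\phi_1(S)$ over $S\in(T,T+N_1]$.

Let $S$ and $S'$ be maximizers for $T<T'$, and suppose $S>S'$. Each is then feasible for the other problem. Multiplying the two optimality inequalities gives
\[
(S-T)(S'-T')\ge(S'-T)(S-T'),
\]
that is, $(S-S')(T-T')\ge0$, which is false. So $S\le S'$. The intervals spanned by the maximizers for different $T$ therefore have disjoint interiors, and only countably many of them contain more than one point. For any other $T$ there is at most one surviving profile. The mixed N.E. of part (a) must be concentrated on it.

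(c) Let $\phi_0$ be the mean rate for $H=1$, which is regular, and let $r_0$ be the corresponding function $r$ from the proof of Theorem \ref{thm:unique}. For large $M$, put $q=M^{-(a+1)/2}$, and let $H$ equal $M^a$ with probability $q$ and $1$ otherwise. In both rate models,
\begin{equation}\label{eq:mix}
\max\big((1-q)\phi_0(S),\ q\phi_0(S/M)\big)\le\phi(S)\le\phi_0(S)+q\phi_0(S/M).
\end{equation}
Note that $qM=M^{(1-a)/2}\to0$ and that $S\phi_0(S)$ is bounded. We exhibit two boxes that the largest best responses map into themselves.

Since $r_0(T)/T\to1/(a-1)<1$ as $T\to\infty$, there is an $L$ with $r_0(T)<L$ for all $T\in[0,L+K]$. By unimodality and compactness, for these $T$ the function $\Lambda\phi_0(\Lambda+T)$ stays below its maximum by a fixed amount on $\Lambda\ge L$. By (\ref{eq:mix}), $\Lambda\phi(\Lambda+T)\to\Lambda\phi_0(\Lambda+T)$ uniformly as $M\to\infty$. So for large $M$ and $N_1,N_2\ge L$, the box $\{\Lambda_1,\Lambda_2\le L\}$ is mapped into itself. It contains a N.E., at which network 1 earns at least $(1-q)L\phi_0(2L+K)$, since it could play $L$.

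Next fix $t>0$ with $r_0(t)>t$, which is possible as $r_0(0)>0$. Let $N_1,N_2\ge Mr_0(t)$. For $T=tM$ and $\Lambda=yM$, (\ref{eq:mix}) gives
\[
0\le\frac{\Lambda\phi(\Lambda+T)}{qM}-y\phi_0(y+t)\le\frac1{qM}\sup_{S\ge tM}S\phi_0(S)=O\big(M^{(1-a)/2}\big).
\]
So for large $M$ the best responses of networks 1 and 2 to $T=tM$ exceed $tM$. By monotonicity, the box $\{\Lambda_1,\Lambda_2\ge tM\}$ is mapped into itself. It contains a N.E., whose total throughput is $S\phi(S)=O(M^{1-a})+O(qM)$ by (\ref{eq:mix}). This tends to zero, while the throughput at the first equilibrium does not. \qed

\subsection{Theorem \ref{thm:power}}
Fix a network facing $T>0$, and a strategy $\mu$ that puts positive mass on $(0,1)$. We show that some strategy using only peak power does strictly better.

Put $s=\int y\,d\mu$, and let $\psi(y)$ be the mean rate of a link at level $y$ when the load is $T+s$. The function $\psi$ is nondecreasing and is $O(y^a)$. By Lemma \ref{lem:regular} it is log-concave in $\log y$. Let $y_0$ be the smallest maximizer of $\psi(y)/y$ on $(0,1]$. On $[y_0,1]$, both $\psi(y)/y$ and the right logarithmic derivative $y\psi'(y)/\psi(y)$ are nonnegative and nonincreasing. So is their product $\psi'$. Hence the function $\hat\psi$ that equals $y\psi(y_0)/y_0$ on $[0,y_0]$ and $\psi$ on $[y_0,1]$ is concave, and $\hat\psi\ge\psi$.

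Give $\mu$ total mass $N$ by adding an atom at zero. Jensen's inequality yields
\[
\int\psi\,d\mu\le N\hat\psi(s/N)=\Lambda\psi(\bar y),\qquad \bar y=\max(y_0,s/N),\quad\Lambda=s/\bar y\le N .
\]
If $\bar y<1$, then $T+s=\bar y(T/\bar y+\Lambda)$, and so
\[
\bar y^a\,\SINR(T+s)=\frac{H}{\sigma\bar y^{-a}+(T/\bar y+\Lambda)^aZ}\le\SINR(T/\bar y+\Lambda).
\]
Therefore $\Lambda\psi(\bar y)\le\Lambda\phi(T/\bar y+\Lambda)<\Lambda\phi(T+\Lambda)$, and peak power at density $\Lambda$ is strictly better.

If $\bar y=1$, then $y_0=1$, because $s<N$. Then $\psi(y)<y\psi(1)$ for $y<1$, so $\int\psi\,d\mu<s\phi(T+s)$. Peak power at density $s$ is strictly better.

It follows that $\Lambda^*$ remains a N.E. in the enlarged game. In any pure N.E. all the $\mu_i$ are nonzero, since silence earns nothing. So all $T_i>0$, only peak power is used, and Theorem \ref{thm:unique} identifies the equilibrium as $\Lambda^*$. \qed

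\subsection{Theorem \ref{thm:greedy}}
Let $Q$ be the smallest box containing the limit points of a run, write $B_i(Q)=[B_i^-,B_i^+]$, and fix $\theta>0$. From some time on, the best response of network $i$ at each of its turns is within $\theta$ of $B_i(Q)$.

If at such a turn $\Lambda_i\ge B_i^++\theta+\Delta N_i$, both test points are at or above the best response. By unimodality the network steps down by $\Delta N_i$. Otherwise it ends the turn below $B_i^++\theta+2\Delta N_i$. The same argument applies from below. As $\theta$ is arbitrary, every point of $Q_i$ is within $2\Delta N_i$ of $B_i(Q)$.

If the theorem were false, there would be runs with $\Delta\to0$ whose boxes each contain a point at distance at least $\eta$ from $\Lambda^*$. A subsequence of these boxes converges to a box $Q\ne\{\Lambda^*\}$. By continuity of the best responses, $Q_i\subset B_i(Q)$ for all $i$. This contradicts (\ref{eq:box}). \qed

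\section{Appendix}
In this section we drop the network index. We use two classical results. Pr\'ekopa's theorem \cite{prekopa} states that integrating a log-concave function on $\mathbb R^n$ over some of its variables gives a log-concave function of the rest. Kanter's representation \cite{kanter}, in our normalization, states that $Z$ has the law of $v(\Theta)W^{1-a}$. Here $\Theta$ is uniform on $(0,\pi)$, $W$ is an independent standard exponential variable, and
\[
v(\theta)=\left(\Gamma(1-\delta)\,\frac{\sin^\delta(\delta\theta)\,\sin^{1-\delta}((1-\delta)\theta)}{\sin\theta}\right)^{a}.
\]
It is known that $\log v$ is convex. To check this, note that $\sin(k\theta)\ge k\sin\theta$ for $0<k<1$, so that
\[
\delta\,(\log v)''(\theta)=\frac1{\sin^2\theta}-\frac{\delta^3}{\sin^2(\delta\theta)}-\frac{(1-\delta)^3}{\sin^2((1-\delta)\theta)}\ge0 .
\]
Integrating out $W$, and recalling that $b=a/(a-1)$, we get
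\begin{equation}\label{eq:laplace}
\Prob(\SINR(S)>\beta)=\E\left[\mathbf 1_{\{H>\beta\sigma\}}\exp\left(-S^b\Big(\frac{v(\Theta)}{H/\beta-\sigma}\Big)^{b-1}\right)\right].
\end{equation}
The left side is thus a Laplace transform in the variable $S^b$.

\begin{lemma}\label{lem:general}
In both rate models, for any $H$ of finite mean, $\phi$ is positive and finite, and the following hold.
\begin{enumerate}
\item[(i)] $\log\phi$ is a convex, strictly decreasing function of $S^b$. Consequently $\eps(S)$ exists and $\eps(S)/S^b$ is nonincreasing.
\item[(ii)] $S^a\phi(S)$ has a positive finite limit as $S\to\infty$, and $\sup_{S\le R}\eps(S)<a$ for every finite $R$.
\item[(iii)] $\eps(S)\to0$ and $S\phi(S)\to0$ as $S\to0$, and $\eps(S)\to a$ as $S\to\infty$.
\item[(iv)] If the rate is variable or $\sigma=0$, then $\log\phi$ is convex in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Positivity is clear. In both models
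\begin{equation}\label{eq:upper}
\phi(S)\le\E\log(1+\SINR(S))\le S^{-a}\,\E H\,\E Z^{-1},
\end{equation}
and $\E Z^{-1}=\int_0^\infty\E e^{-zZ}dz$ is finite. The maximum over $\beta$ in the fixed-rate model is attained. Indeed the objective is continuous, as $Z$ has no atoms, and it vanishes at $0$ and, by Markov's inequality, at $\infty$.

(i) Sums, integrals, products and suprema of log-convex functions are log-convex. So (\ref{eq:laplace}) is log-convex in $S^b$. So is $\phi$ in both models, since the variable rate equals $\int_0^\infty\Prob(\SINR(S)>\beta)\,d\beta/(1+\beta)$. Write $\log\phi(S)=F(\xi)$ with $\xi=S^b$. The convex function $F$ tends to $-\infty$ by (\ref{eq:upper}), so it is strictly decreasing. Finally $\eps(S)=-b\xi F'(\xi)$, with $F'$ the right derivative.

(ii) For $\tau\ge1$ we have $\SINR(\tau S)\ge\tau^{-a}\SINR(S)$. The function $g(y)=\log(1+\tau^{-a}(e^y-1))$ is convex and increasing, with $g(0)=0$. We claim that $\phi(\tau S)\ge g(\phi(S))$. For the variable rate this is Jensen's inequality. For the fixed rate, suppose the optimal rate $y$ at load $S$ succeeds with probability $p$. Then rate $g(y)$ at load $\tau S$ succeeds with probability at least $p$, and $pg(y)\ge g(py)$.

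The claim says that $S^a(e^{\phi(S)}-1)$ is nondecreasing. Together with (\ref{eq:upper}) this gives the limit. Differentiating gives
\begin{equation}\label{eq:epsbound}
\eps(S)\le a\,\frac{1-e^{-\phi(S)}}{\phi(S)} .
\end{equation}
The right side is less than $a$ and increases with $S$.

(iii) If $\phi(0+)=\infty$, then $\eps(S)\to0$ by (\ref{eq:epsbound}). Otherwise convexity gives $\eps(S)\le b(F(0+)-F(\xi))\to0$. In either case $\eps\le1/2$ near zero, so $S\phi(S)\to0$. For $\tau>1$, convexity and (ii) give
\[
\eps(S)\ge b\,\frac{F(\xi)-F(\tau\xi)}{\tau-1}\longrightarrow\frac{a\log\tau}{\tau-1}\qquad(S\to\infty).
\]
Letting $\tau\downarrow1$ shows that $\eps(S)\to a$.

(iv) For the variable rate we use $\log(1+H/Y)=\int_0^\infty(1-e^{-zH})e^{-zY}dz/z$, as in \cite{hamdi}. It gives
\[
\phi(S)=\int_0^\infty\E(1-e^{-zH})\,e^{-\sigma z}\,e^{-\Gamma(1-\delta)Sz^\delta}\,\frac{dz}z,
\]
which is log-convex in $S$. For the fixed rate with $\sigma=0$, substitute $\beta=k/S$ in (\ref{eq:laplace}) to get
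\[
\phi(S)=\max_{k>0}\ \log(1+k/S)\ \E\exp\big(-S\,(kv(\Theta)/H)^{b-1}\big).
\]
Both factors are log-convex in $S$, the first because it equals $\int_0^kdt/(S+t)$.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $H$ be regular. Then $\eps$ is continuous and strictly increasing. Also, at a fixed load $S$, the mean rate obtained from $y^a\SINR(S)$ is log-concave in $\log y$.
\end{lemma}

\begin{proof}
The function $R(t)=-\log\Prob(H>e^t)$, with values in $[0,\infty]$, is convex and nondecreasing. Put $P(u,s)=\Prob(\SINR(e^s)>e^u)$. Kanter's representation, with $z=\log W$, gives
\[
P(u,s)=\frac1\pi\int_0^\pi\!\!\int_{\mathbb R}\exp\Big(z-e^z-R\big(u+\log\big(\sigma+e^{as+\log v(\theta)-(a-1)z}\big)\big)\Big)\,dz\,d\theta .
\]
The argument of $R$ is convex in $(u,s,\theta,z)$, because $\log v$ is convex and $t\mapsto\log(\sigma+e^t)$ is convex and nondecreasing. So the integrand is log-concave, and by Pr\'ekopa's theorem $P$ is jointly log-concave.

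In the two rate models, $\phi(e^s)$ equals
\[
\max_u\ \log(1+e^u)P(u,s)\qquad\text{or}\qquad\int_{\mathbb R}\frac{e^u}{1+e^u}\,P(u,s)\,du .
\]
The weight $e^u/(1+e^u)$ is log-concave. The weight $\log(1+e^u)$ is strictly log-concave, since its logarithmic derivative is $(1-e^{-\omega})/\omega$ with $\omega=\log(1+e^u)$, which is strictly decreasing. Maximizing or integrating over $u$ preserves log-concavity, so $\log\phi(e^s)$ is concave. The same argument applied to $P(u-a\log y,s)$ proves the last assertion of the lemma.

Concavity of $\log\phi(e^s)$ says that the left elasticity is at most the right elasticity. Lemma \ref{lem:general}(i) gives the reverse inequality. So $\log\phi(e^s)$ is differentiable, and $\eps$ is continuous and nondecreasing.

It remains to rule out that $\log\phi(e^s)$ is affine on an interval $[s_0,s_1]$ with $s_0<s_1$. For the variable rate, $\phi$ is a Laplace transform in $S^b$ by (\ref{eq:laplace}), and so it is real analytic. Then $\eps$ would be constant everywhere, contrary to Lemma \ref{lem:general}(iii).

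For the fixed rate, let $u_0$ and $u_1$ be maximizers at $s_0$ and $s_1$. On the segment from $(u_0,s_0)$ to $(u_1,s_1)$, the concave function $\log\log(1+e^u)+\log P(u,s)$ is at most the affine function $\log\phi(e^s)$, with equality at both ends. So the two agree on the segment. Strict concavity of the first term forces $u_0=u_1$. Hence $\log P(u_0,s)$ is affine on $[s_0,s_1]$, with negative slope. By (\ref{eq:laplace}) it is analytic, so it is affine on all of $\mathbb R$. This contradicts $P\le1$.
\end{proof}

\begin{lemma}\label{lem:survive}
The following profiles are surviving: those in the support of a correlated equilibrium (in particular of a mixed N.E.), those left by iterated deletion of strictly dominated strategies, and the limit points of best-response dynamics in which each network updates infinitely often.
\end{lemma}

\begin{proof}
The argument is standard (compare \cite{mr}). Suppose $y$ dominates $y'\in D_i$ on a compact product set $D$. By continuity, $y$ also beats every strategy near $y'$ against all rival profiles near $D$.

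For a correlated equilibrium, let $D_j$ be the support of the $j$th marginal. Switching to $y$ whenever the recommendation is near $y'$ would be profitable. For iterated deletion, let $D$ be the intersection of the decreasing compact sets left after each round. These sets eventually lie in any neighborhood of $D$, so $y'$ would have been deleted. For best-response dynamics, let $D_j$ be the set of limit points of the $j$th coordinate. At late times no strategy near $y'$ could be a best response, so $y'$ would not be a limit point. In each case $D$ is undominated.
\end{proof}

We close with the Dominant Interferer model, in which $Z=W^{-a}$. Here $\E Z^{-1}$ is finite, and $\log Z$ is linear in $\log W$, which is all that the Pr\'ekopa argument needs. In place of (\ref{eq:laplace}) we have
\[
\Prob(\SINR(S)>\beta)=\E\big[\mathbf 1_{\{H>\beta\sigma\}}\exp\big(-S(H/\beta-\sigma)^{-\delta}\big)\big].
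\]
This is log-convex in $S$, which gives Lemma \ref{lem:general}(iv) directly. It is also a Laplace transform in $\xi=S^b$, because $\exp(-k\xi^{1/b})$ is the Laplace transform of a stable law. The remaining proofs are unchanged.

\end{document}
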